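\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{tom}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{crl}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{prn}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{propo}[lem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\rmk}{\noindent{\bf Remark:} }

\begin{document}
\begin{abstract}
Let $\|M\|$ be the simplicial volume of a closed oriented manifold $M$, and let $\|M\|_{(\F_p)}$ be the least number of singular simplices in a fundamental cycle of $M$ mod $p$. For every $n\geq 5$ and every finite set of primes we construct an $n$-manifold $M$ with $\|M\|>0$ whose cyclic covers have uniformly bounded $\F_p$-simplicial volume at these primes. Thus no function of $\|M\|_{(\F_p)}$ bounds $\|M\|$, and the stable $\F_p$-simplicial volume can vanish while $\|M\|>0$.

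As a corollary, one product $X\times S^1$ maps with degree one mod $2$ onto manifolds of arbitrarily large simplicial volume. Another corollary is that the $\F_p$-simplicial volume can be strictly smaller than the $\Z_p$-simplicial volume, which gives examples asked for by Kionke and L\"oh. The finiteness of the set of primes is necessary: the $\F_p$-simplicial volumes at any infinite set of primes do bound $\|M\|$.
\end{abstract}
\title[Simplicial volume mod $p$]{Simplicial volume is not bounded by its mod $p$ analogue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
We compare two ways of measuring the fundamental class of a closed connected oriented $n$-manifold $M$. The first is Gromov's simplicial volume $\|M\|$, the infimum of $\sum|a_i|$ over real fundamental cycles $\sum a_i\sigma_i$ \cite{Gr}. The second is the weightless simplicial volume $\|M\|_{(R)}$ over a ring $R$, studied by C. L\"oh \cite{Lo}. It is the least number of singular simplices in a fundamental cycle with coefficients in $R$. Its stable version is
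\[ \|M\|^\infty_{(R)}=\inf\{\,\|M'\|_{(R)}/d \ :\ M'\to M \text{ a connected } d\text{-fold cover}\,\}. \]
L\"oh asks how the $\F_p$-simplicial volume is related to other topological invariants, and what happens to it under stabilization \cite[Questions (B) and (E)]{Lo}. A basic case of both questions is the comparison with $\|M\|$.

The integral simplicial volume and its stable version are always at least $\|M\|$. Mod $p$ there is no such formal inequality, because a cycle mod $p$ need not lift to a real cycle. Nevertheless every closed hyperbolic manifold satisfies
\begin{equation}
\label{ineq}
\|M\|\leq \|M\|^\infty_{(\F_p)}\leq \|M\|_{(\F_p)} .
\end{equation}
Indeed, the straightened simplices of a fundamental cycle mod $p$ still cover the manifold, and one applies the Gromov--Thurston formula for $\|M\|$ \cite{Gr}. For surfaces of positive genus the first inequality is an equality. This is the ``mod $p$ approximation of simplicial volume'' proved by S. Kionke and C. L\"oh \cite{KL}. As far as we know, it has been open whether (\ref{ineq}) holds in general, and even whether $\|M\|$ is bounded by any function of $\|M\|_{(\F_p)}$. We show that both statements fail in every dimension from five on.

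\begin{tom}
\label{main}
Let $n\geq5$ and let $\cP$ be a non-empty finite set of primes. There is a closed connected oriented smooth $n$-manifold $M$ with $\pi_1(M)=\Gamma\times\Z$, where $\Gamma$ is the fundamental group of a product of closed hyperbolic manifolds, with the following property. If $M_k$ is the cyclic cover corresponding to $\Gamma\times k\Z$, then
\[ \|M_k\|=k\|M\|>0 \qquad\text{and}\qquad \|M_k\|_{(\F_p)}\leq C \]
for all $k\geq1$ and $p\in\cP$, with $C$ independent of $k$. In particular $\|M\|^\infty_{(\F_p)}=0<\|M\|$ for all $p\in \cP$.
\end{tom}

A product with a circle has zero simplicial volume, so it has no map of non-zero degree to a manifold of positive simplicial volume. The first corollary says that nothing of this survives mod $2$.

\begin{cor}
\label{cor1}
For every $n\geq5$ there is a closed connected non-orientable $(n-1)$-manifold $X$ such that $X\times S^1$ maps with degree one mod $2$ onto closed oriented $n$-manifolds of arbitrarily large simplicial volume.
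\end{cor}

Kionke and L\"oh also define $\|M\|_{\Z_p}$, the infimum of $\sum|a_i|_p$ over fundamental cycles with $p$-adic integer coefficients. One always has $\|M\|_{(\F_p)}\leq\|M\|_{\Z_p}$. They note that they know no example of strict inequality and ask when it occurs \cite[Question 1.3]{KL}.

\begin{cor}
\label{cor2}
For the manifolds of Theorem \ref{main} and every $p\in\cP$ we have $\|M_k\|_{(\F_p)}<\|M_k\|_{\Z_p}$ for all sufficiently large $k$.
\end{cor}

Theorem \ref{main} is optimal as regards the set of primes:

\begin{prop}
\label{primes}
Let $n\geq5$ and let $\cP$ be a non-empty set of primes. The following are equivalent.
\begin{itemize}
\item[(a)] There is a function $F$ such that $\|M\|\leq F\bigl(\max_{p\in\cP}\|M\|_{(\F_p)}\bigr)$ for all closed connected oriented $n$-manifolds $M$.
\item[(b)] $\cP$ is infinite.
\end{itemize}
\end{prop}

\rmk Our manifolds are not aspherical. We do not decide whether (\ref{ineq}) holds for aspherical manifolds, or in dimension four.

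\smallskip
The proof has two parts. Let $t$ generate the factor $\Z$ of $\pi_1(M)$. The first part constructs $M$ so that $\|M\|>0$ and $t$ acts unipotently on the mod $p$ homology of the universal cover. It rests on the fact that $-1$ is a sum of two squares mod $p$. Because of this, four equally oriented copies of a $3$-manifold can be glued so that mod $p$ they have the homology of a double, while their degrees add up instead of cancelling. The second part shows that unipotence lets one sweep out the mod $p$ fundamental class of a cover by circles. Running around these circles many times costs no extra simplices.

The closest earlier construction is that of T. Kastenholz and J. Reinhold \cite{KR}. In odd dimensions $\geq7$ they obtain mapping tori with fundamental group $\Gamma\times\Z$ and positive simplicial volume; their theorem says nothing about the action of $t$ mod $p$. Our surgeries are in the spirit of the homology surgery of Cappell and Shaneson \cite{CS} (see \cite{GL} for dimension three) and of Quillen's plus construction. The use of two squares is the classical reason why the Witt group of a finite field has exponent dividing $4$. Unipotent self-equivalences were studied by Dror and Zabrodsky \cite{DZ}, and Bertolotti and Frigerio \cite{BF} estimate simplicial volumes of mapping tori by filling cycles of the form $t^kz-z$. We do not use results from these papers.

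Section \ref{loc} sets up homology with $1-t$ inverted. In section \ref{three} we build an acyclic $3$-manifold of non-zero degree, and in section \ref{high} we pass to higher dimensions. Section \ref{paths} produces the small fundamental cycles and completes the proof of Theorem \ref{main}. The corollaries and Proposition \ref{primes} are proved in section \ref{last}.

\section{Homology with $1-t$ inverted}
\label{loc}
Until the end of section \ref{high}, $m$ is the product of the primes in $\cP$. Let $\pi=G\times\langle t\rangle$ with $t$ of infinite order. The element $1-t$ of the group ring $(\Z/m)\pi$ is central and is not a zero divisor. Put
\[ \Lambda=(\Z/m)\pi\,[(1-t)^{-1}] . \]
Since $1-t^{-1}=-t^{-1}(1-t)$, the involution $g\mapsto g^{-1}$ extends to $\Lambda$. We use it to regard duals of left modules as left modules. A module $P$ is \emph{stably free} if $P\oplus\Lambda^a\cong\Lambda^b$ for some finite $a$ and $b$.

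A \emph{space over $\pi$} is a space $Y$ with a map to $B\pi$. Let $Y^\pi$ be the induced regular $\pi$-cover. Localization is exact, so
\[ H_*(Y;\Lambda)=H_*(Y^\pi;\Z/m)[(1-t)^{-1}] . \]
We call $Y$ \emph{acyclic} if these groups vanish in all degrees, including $0$. We call $Y$ \emph{full} if it is connected and $\pi_1(Y)\to\pi$ is onto. If the map to $B\pi$ is constant then $H_*(Y;\Lambda)=H_*(Y;\Z/m)\otimes\Lambda$. Compact oriented manifolds over $\pi$ satisfy Poincar\'e--Lefschetz duality with coefficients in $\Lambda$.

\begin{lem}
\label{full}
Let $Y$ be a full finite complex over $\pi$.
\begin{itemize}
\item[(a)] The cellular complex $C_*(Y;\Lambda)$ is the direct sum of a contractible complex and the complex $\cdots\to C_3\to C_2\to Z_1$, where the module $Z_1$ of $1$-cycles is stably free. Hence $H_0(Y;\Lambda)=H^0(Y;\Lambda)=0$, the module $H_1(Y;\Lambda)$ is finitely generated, and $H^1(Y;\Lambda)=\Hom_\Lambda(H_1(Y;\Lambda),\Lambda)$.
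\item[(b)] After multiplication by a power of the unit $1-t$, every element of $H_1(Y;\Lambda)$ is represented by a lift of a loop in the kernel of $\pi_1(Y)\to\pi$.
\end{itemize}
\end{lem}
\pf The cover $Y^\pi$ is connected, so $t$ acts trivially on $H_0(Y^\pi;\Z/m)$ and $H_0(Y;\Lambda)=0$. Thus $C_1\to C_0$ is onto and splits, which gives (a). For (b) note that $\pi_1(Y^\pi)$ is the kernel in question and that it maps onto $H_1(Y^\pi;\Z/m)$. Q.E.D.

\section{An acyclic $3$-manifold of degree four}
\label{three}
Fix a closed connected oriented hyperbolic $3$-manifold $V$. In this section $\pi=\pi_1(V)\times\langle t\rangle$ and $B\pi=V\times S^1$. Homology has coefficients in $\Lambda$ unless stated otherwise. The \emph{degree} of a closed oriented $3$-manifold over $\pi$ is the degree of its map to $V$.

\begin{propo}
\label{dim3}
There is a closed oriented $3$-manifold $N$ over $\pi$ which is full, acyclic and of degree $4$.
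\end{propo}

\subsection{Removing a handlebody}
Let $N_0=V\#(S^1\times S^2)$, with the map to $B\pi$ that induces the natural surjection $\pi_1(V)*\Z\to\pi$. It is full and has degree $1$. By Lemma \ref{full} there are finitely many loops in the kernel of $\pi_1(N_0)\to\pi$ whose lifts generate $H_1(N_0)$. Realize them by an embedded bouquet of $g\geq1$ circles, and let $B$ be a regular neighbourhood of it. Since $B\pi$ is aspherical, after a homotopy the map to $B\pi$ is constant on $B$. Put
\[ U=N_0-\operatorname{int}B,\qquad \Sigma=\partial B,\qquad P=H_1(U). \]
By general position $\pi_1(U)\to\pi_1(N_0)$ is onto, so $U$ is full.

\begin{lem}
\label{ext}
The map $i:H_1(\Sigma)\to P$ is onto, and $P$ is stably free.
\end{lem}
\pf The map $H_1(B)\to H_1(N_0)$ is onto and $H_0(N_0)=0$. So the connecting map $H_1(N_0,B)\to H_0(B)=\Lambda$ is an isomorphism. By excision the connecting map $H_1(U,\Sigma)\to H_0(\Sigma)=\Lambda$ is an isomorphism too. The exact sequence of $(U,\Sigma)$ now shows that $i$ is onto.

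By duality $H^2(U)\cong H_1(U,\Sigma)\cong\Lambda$. The manifold $U$ has the homotopy type of a finite $2$-complex. By Lemma \ref{full} its chain complex is therefore equivalent to a two-term complex $C_2\to Z_1$ of stably free modules. The dual map $Z_1^*\to C_2^*$ has cokernel $\Lambda$. Let $I$ be its image and $K$ its kernel. Then $C_2^*\cong I\oplus\Lambda$, so $I$ is stably free. Hence $Z_1^*\cong K\oplus I$, and $K$ is stably free. Dualizing back, we find that $P=\operatorname{coker}(C_2\to Z_1)\cong K^*$. Q.E.D.

\subsection{Gluing four copies}
\begin{lem}
\label{double}
There is a closed oriented $3$-manifold $N_1$ over $\pi$ which is full and of degree $4$, with $H_1(N_1)$ stably free.
\end{lem}
\pf Let $Y$ be the boundary connected sum of two equally oriented copies of $U$. It is full, and its map to $B\pi$ is constant on the boundary $S=\Sigma\#\Sigma$. Since $H_0(U)=0$ and the connecting disc has $H_0=\Lambda$, the Mayer--Vietoris sequence gives
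\[ H_1(Y)\cong P^2\oplus\Lambda . \]
The map $H_1(S)=H_1(\Sigma)^2\to H_1(Y)$ is $i\oplus i$ followed by the inclusion of $P^2$.

The congruence $a^2+b^2\equiv-1$ is solvable modulo every prime, and hence modulo $m$. Fix a solution and put
\[ J=\begin{pmatrix} a&b\\-b&a\end{pmatrix},\qquad\text{so that}\qquad J^TJ=-\mathrm{Id} \ \text{ over } \Z/m. \]
This scalar matrix acts on $A^2$ for every $\Z/m$-module $A$. The intersection form on $H_1(S;\Z/m)=H_1(\Sigma;\Z/m)^2$ is the orthogonal sum of two identical forms, so $J$ multiplies it by $-1$.

There is an orientation-reversing diffeomorphism $h$ of $S$ which induces $J$ on $H_1(S;\Z/m)$. To see this, take any orientation-reversing diffeomorphism $r$. Then $Jr_*^{-1}$ lies in $Sp(4g,\Z/m)$. The mapping class group of $S$ maps onto $Sp(4g,\Z)$, and this group maps onto $Sp(4g,\Z/m)$ (see \cite[Chapter 6]{FM}). So $Jr_*^{-1}$ is induced by an orientation-preserving diffeomorphism, and we let $h$ be its composite with $r$.

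Define $N_1=Y\cup_hY$. Because $h$ reverses orientation, $N_1$ has an orientation that agrees with the given one on all four copies of $U$. The maps to $B\pi$ fit together because they are constant on $S$. Counting preimages of a generic point of $V$ shows that $N_1$ has degree $4$. It is full because $Y$ is.

Consider the Mayer--Vietoris sequence
\[ H_1(S)\to H_1(Y)\oplus H_1(Y)\to H_1(N_1)\to H_0(S)=\Lambda\to0 . \]
On $H_1(S)=H_1(S;\Z/m)\otimes\Lambda$ the map $h$ acts as $J$, and $(i\oplus i)J=J(i\oplus i)$. Since $i$ is onto, the image of the first map is the graph
\[ \{(x,-Jx):x\in P^2\}\subset P^2\oplus P^2 . \]
Its cokernel is isomorphic to $P^2\oplus\Lambda^2$. Hence $H_1(N_1)\cong P^2\oplus\Lambda^3$, which is stably free. Q.E.D.

\subsection{Proof of Proposition \ref{dim3}}
Taking the connected sum with a copy of $S^1\times S^2$, mapped constantly to $B\pi$, adds a summand $\Lambda$ to $H_1$ and does not change the degree. So Lemma \ref{double} gives a full manifold $N_2$ of degree $4$ with $H_1(N_2)$ free of finite rank.

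By Lemma \ref{full}(b) some basis of $H_1(N_2)$ is represented by the components of a link, each of them trivial in $\pi$. Let $T$ be a tubular neighbourhood of the link and $N'=N_2-\operatorname{int}T$ its exterior. We may assume that the map to $B\pi$ is constant on $T$. Then $H_1(T)\to H_1(N_2)$ is an isomorphism. By Lemma \ref{full}(a), so is $H^1(N_2)\to H^1(T)$. Under duality the latter map becomes $H_2(N_2)\to H_2(N_2,N')$. Moreover $H_1(N_2,N')\cong H^2(T)=0$. It follows that
\[ H_1(N')\to H_1(N_2) \]
is an isomorphism. Consequently, for any framing of the link, the longitudes form a basis of $H_1(N')$.

Let $N$ be the result of surgery on this framed link. Extend the map to $B\pi$ as a constant over the new solid tori. The degree is still $4$. The manifold $N$ is full because $N'$ is. The map $H_1(N')\to H_1(N)$ is onto, since $H_1(N,N')=0$, and it kills the longitudes. Thus $H_1(N)=0$. By Lemma \ref{full}(a) and duality,
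\[ H_0(N)=0,\qquad H_2(N)\cong H^1(N)=0,\qquad H_3(N)\cong H^0(N)=0 . \]
So $N$ is acyclic. Q.E.D.

\section{Higher dimensions}
\label{high}
Let $n\geq5$. The number $n-3$ is a sum of twos and threes. So there is an $(n-3)$-manifold $V'$ which is a product of closed oriented hyperbolic surfaces and $3$-manifolds. It is aspherical and spin. Put $Z=V\times V'$ and $\Gamma=\pi_1(Z)$. Closed hyperbolic manifolds have positive simplicial volume, and $\|Z_1\times Z_2\|\geq\|Z_1\|\cdot\|Z_2\|$ \cite{Gr}. Hence $\|Z\|>0$. From now on $\pi=\Gamma\times\langle t\rangle$ and $B\pi=Z\times S^1$, and $\Lambda$ is formed from this group.

\begin{propo}
\label{dimn}
There is a closed connected oriented smooth $n$-manifold $M$ with $\pi_1(M)=\pi$ such that
\begin{itemize}
\item[(a)] $M$ has a map of degree $4$ to $Z$;
\item[(b)] for every $p\in\cP$, the operator $t-1$ is nilpotent on $H_*(\widetilde M;\F_p)$, where $\widetilde M$ is the universal cover.
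\end{itemize}
\end{propo}
\pf Let $L_0=N\times V'$, with $N$ as in Proposition \ref{dim3}. This is a spin manifold over $\pi$. It is full and has degree $4$ over $Z$. Its $\pi$-cover is the product of the cover of $N$ considered in section \ref{three} with the contractible universal cover of $V'$. So $L_0$ is acyclic. We will correct its fundamental group while keeping it acyclic.

Since $\pi$ is finitely presented, the kernel of $\pi_1(L_0)\to\pi$ is normally generated by finitely many disjoint embedded circles, say $r$ of them. Attach $2$-handles to $L_0\times[0,1]$ along these circles, with framings for which the spin structure extends. We get a spin cobordism $W_1$ over $\pi$ from $L_0$ to a manifold $L_1$, with $\pi_1(W_1)=\pi$. As $L_0$ is acyclic,
\[ H_*(W_1;\Lambda)=H_*(W_1,L_0;\Lambda) \]
is free of rank $r$ and concentrated in degree $2$.

By the Hurewicz theorem $H_2(\widetilde W_1;\Z/m)=\pi_2(W_1)\otimes\Z/m$. So a basis of $H_2(W_1;\Lambda)$, multiplied by a power of $1-t$, is represented by maps $S^2\to W_1$. Seen from $L_1$, the cobordism $W_1$ has only handles of index $n-1\geq4$. Hence these spheres can be homotoped into $L_1$. As $n\geq5$, they can be disjointly embedded there. Their normal bundles are trivial, because $L_1$ is spin and the rank is $n-2\geq3$.

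Attach $3$-handles along these spheres. The map to $B\pi$ extends since $\pi_2(B\pi)=0$. We obtain an oriented cobordism $W$ over $\pi$ from $L_0$ to a manifold $M$. The connecting map $H_3(W,W_1;\Lambda)\to H_2(W_1;\Lambda)$ is an isomorphism by construction, so $W$ is acyclic. Seen from $M$, the handles of $W$ have indices $n-2$ and $n-1$, both at least $3$. Therefore $M$ is connected and $\pi_1(M)=\pi_1(W)=\pi$. The degree over $Z$ is a cobordism invariant, and this gives (a).

Both $W$ and $L_0$ are acyclic. So the finite free complex $C_*(W,L_0;\Lambda)$ is contractible and $H^*(W,L_0;\Lambda)=0$. By duality $H_*(W,M;\Lambda)=0$, and hence $M$ is acyclic. Thus the finite free complex $C_*(M;\Lambda)$ has a chain contraction. Clearing the denominators in its matrices, we see that some power of $1-t$ is chain homotopic to zero on $C_*(\widetilde M;\Z/m)$. Reduction mod $p$ gives (b). Q.E.D.

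\section{Path spaces and the main theorem}
\label{paths}
In this section $p$ is a prime and all chains have coefficients in $\F_p$. We write $|c|$ for the number of simplices in a chain $c$. Let $M$ be any closed connected oriented $n$-manifold with $\pi_1(M)=\Gamma\times\langle t\rangle$, where $t$ has infinite order, and assume that
\begin{equation}
\label{unip}
t-1 \text{ is nilpotent on } H_*(\widetilde M).
\end{equation}
Let $\overline M=\widetilde M/\Gamma$ be the infinite cyclic cover, so that $M_k=\overline M/\langle t^k\rangle$.

\subsection{The action on loop space homology}
For $x,y\in\widetilde M$ let $\Omega(x,y)$ be the space of paths in $\widetilde M$ from $x$ to $y$. Since $\widetilde M$ is simply connected, these spaces are connected. Adding paths at the two ends identifies each of them with the based loop space $\Omega$, by a homotopy equivalence which is unique up to homotopy. Under these identifications, concatenation of paths induces the Pontryagin product $\mu$ on $H_*(\Omega)$. The maps $t:\Omega(x,y)\to\Omega(tx,ty)$ induce an automorphism $t_*$ of $H_*(\Omega)$.

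\begin{lem}
\label{loops}
For every $d$ there is a power $k$ of $p$ such that $t_*^{k}$ is the identity on $H_j(\Omega)$ for all $j\leq d$.
\end{lem}
\pf Call an operator unipotent if its difference from the identity is nilpotent. Unipotence passes to subquotients, extensions and tensor products. We show by induction on $j$ that $t_*$ is unipotent on $H_j(\Omega)$. The case $j=0$ is clear.

The map $t$ induces an automorphism of the Serre spectral sequence of the path fibration over $\widetilde M$. On $E^2_{a,b}=H_a(\widetilde M)\otimes H_b(\Omega)$ it is $t_*\otimes t_*$. For $j>0$ we have $E^\infty_{0,j}=0$. So $H_j(\Omega)$ has a finite invariant filtration whose quotients are subquotients of the modules
\[ H_r(\widetilde M)\otimes H_{j-r+1}(\Omega),\qquad 2\leq r\leq j+1 . \]
On these $t_*\otimes t_*$ is unipotent, by (\ref{unip}) and the induction hypothesis. This completes the induction. Finally $t_*^k-1=(t_*-1)^k$ whenever $k$ is a power of $p$. Q.E.D.

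\subsection{Lifting homology classes to paths}
Define
\[ E_k=\{\gamma:[0,1]\to\widetilde M \ :\ \gamma(1)=t^k\gamma(0)\}\,/\,\Gamma . \]
Here $\Gamma$ acts on the set of such paths because it commutes with $t$. Evaluation at $0$ is a Serre fibration $e_k:E_k\to\overline M$ with connected fibres $\Omega(x,t^kx)$. For each $q\geq1$ there is a map over $\overline M$
\[ \rho_q:E_k\to E_{qk},\qquad \gamma\mapsto\gamma*t^k\gamma*\cdots*t^{(q-1)k}\gamma , \]
in which each of the $q$ pieces is traversed in time $1/q$. We have $\rho_q\rho_{q'}=\rho_{qq'}$.

\begin{lem}
\label{lift}
Every class in $H_*(\overline M)$ lies in the image of $(e_k)_*$ for some power $k$ of $p$.
\end{lem}
\pf Fix $d$. Let $k$ be a power of $p$ large enough for Lemma \ref{loops}, and let $q>d$ be a power of $p$. We claim that on fibres $\rho_q:E_k\to E_{qk}$ induces zero on $H_j$ for $0<j\leq d$.

Let $\Delta$ be the coproduct on $H_*(\Omega)$ given by the diagonal. The map on fibres induces
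\[ \mu^{(q)}\circ\bigl(1\otimes t_*^k\otimes\cdots\otimes t_*^{(q-1)k}\bigr)\circ\Delta^{(q)} , \]
where $\mu^{(q)}$ and $\Delta^{(q)}$ are the $q$-fold product and coproduct. In degrees $\leq d$ this equals $\mu^{(q)}\Delta^{(q)}$.

The degree-preserving linear endomorphisms of $\bigoplus_{j\leq d}H_j(\Omega)$ form an associative $\F_p$-algebra under the convolution $f\star f'=\mu(f\otimes f')\Delta$. Its unit $u$ is the projection onto $H_0(\Omega)$. Write $\mathrm{id}=u+\iota$. Then $\iota$ vanishes in degree $0$, so $\iota^{\star q}$ vanishes in all degrees below $q$. As $q$ is a power of $p$ and $q>d$,
\[ \mu^{(q)}\Delta^{(q)}=(u+\iota)^{\star q}=u+\iota^{\star q}=u . \]
This proves the claim.

Now consider the sequence $E_1\to E_p\to E_{p^2}\to\cdots$ of fibrations over $\overline M$. The homology groups of the fibres form local systems on $\overline M$. By the claim, their direct limit is zero in every positive degree. In degree zero it is the constant system $\F_p$. Direct limits are exact and commute with homology with local coefficients. So the direct limit of the Serre spectral sequences is concentrated in its bottom row, and
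\[ \varinjlim_a H_*(E_{p^a})\to H_*(\overline M) \]
is an isomorphism. Q.E.D.

\subsection{Small fundamental cycles}
\begin{propo}
\label{small}
Under the assumption (\ref{unip}), the numbers $\|M_k\|_{(\F_p)}$ are bounded independently of $k$. If $p=2$, there are an integer $k_0\geq1$ and a closed connected $(n-1)$-manifold $X$ such that $X\times S^1$ maps with degree one mod $2$ to $M_k$ for every multiple $k$ of $k_0$.
\end{propo}
\pf The singular complex $C_*(\overline M)$ is free over $\F_p[t,t^{-1}]$, and its quotient by $t-1$ is $C_*(M)$. Lift a fundamental cycle of $M$ to a chain $c\in C_n(\overline M)$. Then
\[ \partial c=(t-1)z \]
for some chain $z$, and $z$ is a cycle because $t-1$ is injective on chains. Replacing $c$ by $c+(t-1)b$ replaces $z$ by $z+\partial b$. So we are free to change $z$ within its homology class. By Lemma \ref{lift} we may assume that $z=(e_{k_0})_*w$ for some $k_0$ and some cycle $w\in C_{n-1}(E_{k_0})$.

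We first observe that
\begin{equation}
\label{crit}
\text{every chain $c'$ with $\partial c'=(t^k-1)z$ projects to a fundamental cycle of $M_k$.}
\end{equation}
One such chain is $c+tc+\cdots+t^{k-1}c$. It projects to the transfer of a fundamental cycle of $M$, which is a fundamental cycle of $M_k$. Any other such chain differs from it by an $n$-cycle of $\overline M$. This cycle is a boundary, since $\overline M$ is a connected non-compact $n$-manifold. This proves (\ref{crit}).

For $q\geq1$, the cycle $(\rho_q)_*w$ in $E_{qk_0}$ has at most $|w|$ simplices and lies over the same cycle $z$. The evaluation map $E_{qk_0}\times[0,1]\to\overline M$ is a homotopy from $e_{qk_0}$ to $t^{qk_0}\circ e_{qk_0}$. The prism operator divides each $\Delta^{n-1}\times[0,1]$ into $n$ simplices. Applied to $(\rho_q)_*w$, it gives a chain $c_q$ with
\[ \partial c_q=(t^{qk_0}-1)z,\qquad |c_q|\leq n|w| . \]
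Put $c_0=0$. For $k=qk_0+s$ with $0\leq s<k_0$, the chain
\[ c_q+t^{qk_0}(c+tc+\cdots+t^{s-1}c) \]
has boundary $(t^k-1)z$. By (\ref{crit}),
\[ \|M_k\|_{(\F_p)}\leq n|w|+k_0|c| . \]

Let $p=2$. By Thom's theorem \cite{Th}, every mod $2$ homology class is the image of the fundamental class of a closed smooth manifold. So we can take $w$ to be the image of a mod $2$ fundamental cycle of a closed $(n-1)$-manifold $X$ under a map $X\to E_{k_0}$. Since $E_{k_0}$ is connected, we can make $X$ connected by taking connected sums. Composing with $\rho_q$ and evaluating gives a map $X\times[0,1]\to\overline M$. It descends to a map $X\times S^1\to M_{qk_0}$, which sends a mod $2$ fundamental cycle to the projection of $c_q$. By (\ref{crit}) this map has degree one mod $2$. Q.E.D.

\subsection{Conclusion of the proof}
\begin{thm}
Let $n\geq5$ and let $\cP$ be a non-empty finite set of primes. There is a closed connected oriented smooth $n$-manifold $M$ with $\pi_1(M)=\Gamma\times\Z$, where $\Gamma$ is the fundamental group of a product of closed hyperbolic manifolds, such that
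\[ \|M_k\|=k\|M\|>0 \qquad\text{and}\qquad \|M_k\|_{(\F_p)}\leq C \]
for all $k\geq1$ and $p\in\cP$, with $C$ independent of $k$. In particular $\|M\|^\infty_{(\F_p)}=0<\|M\|$ for all $p\in\cP$.
\end{thm}
\pf Take the manifold $M$ of Proposition \ref{dimn}. Its map of degree $4$ to $Z$ gives $\|M\|\geq4\|Z\|>0$. Simplicial volume is multiplicative under finite covers \cite{Gr}, so $\|M_k\|=k\|M\|$. Condition (\ref{unip}) holds for each of the finitely many primes $p\in\cP$, and Proposition \ref{small} gives the constant $C$. Finally $\|M\|^\infty_{(\F_p)}\leq C/k$ for all $k$. Q.E.D.

\section{The corollaries and Proposition \ref{primes}}
\label{last}
We need an elementary estimate in characteristic zero. For a set of $\nu$ singular $n$-simplices, let $D$ be the integer matrix of the boundary operator on the chains supported on them. Each column of $D$ has $\ell^1$-norm at most $n+1$. Therefore
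\begin{equation}
\label{minors}
\text{every minor of $D$ has absolute value at most $(n+1)^\nu$.}
\end{equation}

\begin{lem}
\label{rational}
If $M$ is a closed connected oriented $n$-manifold and $\nu=\|M\|_{(\Q)}$, then $\|M\|\leq\nu(n+1)^\nu$.
\end{lem}
\pf Form $D$ from the simplices of a minimal rational fundamental cycle. By Cramer's rule and (\ref{minors}), the kernel of $D$ is spanned over $\Q$ by integer vectors with entries of absolute value at most $(n+1)^\nu$. One of these is a cycle representing a non-zero integer multiple of $[M]$. Its $\ell^1$-norm is at most $\nu(n+1)^\nu$. Q.E.D.

\begin{crl}
For every $n\geq5$ there is a closed connected non-orientable $(n-1)$-manifold $X$ such that $X\times S^1$ maps with degree one mod $2$ onto closed oriented $n$-manifolds of arbitrarily large simplicial volume.
\end{crl}
\pf Apply the second statement of Proposition \ref{small} to the manifold of Theorem \ref{main} with $\cP=\{2\}$. If $X$ were orientable, the maps $X\times S^1\to M_k$ would have odd degree. This is impossible, since $\|X\times S^1\|=0<\|M_k\|$. Q.E.D.

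\begin{crl}
For the manifolds of Theorem \ref{main} and every $p\in\cP$ we have $\|M_k\|_{(\F_p)}<\|M_k\|_{\Z_p}$ for all sufficiently large $k$.
\end{crl}
\pf Suppose that $\|M_k\|_{\Z_p}=\|M_k\|_{(\F_p)}=\nu$, so that $\nu\leq C$. Choose $j$ with $p^j>(n+1)^\nu$, and choose a $\Z_p$-fundamental cycle of norm less than $\nu+p^{-j}$. Its reduction mod $p$ is a fundamental cycle, so at least $\nu$ of its coefficients are units. By the bound on the norm, exactly $\nu$ are units and all the others are divisible by $p^j$.

Let $x\in\Z_p^\nu$ be the vector of unit coefficients and $D$ the boundary matrix of the corresponding simplices. Then $Dx\equiv0$ mod $p^j$, and $x$ reduces mod $p$ to a fundamental cycle. By (\ref{minors}), no non-zero elementary divisor of $D$ is divisible by $p^j$. So in the coordinates of the Smith normal form, the components of $x$ that belong to non-zero elementary divisors are divisible by $p$. Hence $x$ is congruent mod $p$ to an integer vector in the kernel of $D$. This integer cycle represents $d\,[M_k]$ with $d\equiv1$ mod $p$. Dividing by $d$ gives $\|M_k\|_{(\Q)}\leq C$. By Lemma \ref{rational},
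\[ k\|M\|\leq C(n+1)^C , \]
which holds for only finitely many $k$. Q.E.D.

\begin{prn}
Let $n\geq5$ and let $\cP$ be a non-empty set of primes. There is a function $F$ with $\|M\|\leq F\bigl(\max_{p\in\cP}\|M\|_{(\F_p)}\bigr)$ for all closed connected oriented $n$-manifolds $M$ if and only if $\cP$ is infinite.
\end{prn}
\pf The maximum exists because an integral fundamental cycle bounds all the numbers $\|M\|_{(\F_p)}$. If $\cP$ is finite, the covers $M_k$ of Theorem \ref{main} have unbounded simplicial volume while the maximum takes only finitely many values. So there is no such $F$.

Suppose that $\cP$ is infinite. L\"oh proved that for each $M$ one has $\|M\|_{(\F_p)}=\|M\|_{(\Q)}$ for all but finitely many primes $p$ \cite[Theorem 1.2]{Lo}. So the maximum is at least $\|M\|_{(\Q)}$. By Lemma \ref{rational} we can take $F(\nu)=\nu(n+1)^\nu$. Q.E.D.

\end{document}
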